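# Regularity of powers of almost complete intersections and of d-sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact formula for the regularity of every power of a homogeneous almost complete intersection that is generically a complete intersection. The field, the degrees of the generators and the regularity of the ideal are arbitrary. We also determine the graded Betti numbers of the powers. For a d-sequence of any deviation $e$, we bound the regularity of all powers in terms of the first $e$, and show that the bound is exact unless an explicit numerical coincidence occurs. Finally, we settle the case of parity binomial edge ideals left open by Shen and Zhu.

## 1. Introduction

Let $R$ be a standard graded polynomial ring over a field $k$, with homogeneous maximal ideal $\mathfrak m$. Let $I\subseteq\mathfrak m$ be minimally generated by forms $u_1,\dots,u_n$. Put $g=\operatorname{ht}I$, and call $e=n-g$ the *deviation* of $I$.

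List the degrees of the generators as $D=d_1\ge\dots\ge d_n$. This need not be the order of the $u_i$. Set
$$\sigma_j=(d_1-1)+\dots+(d_j-1).$$
Write $I_i=(u_1,\dots,u_i)$. The generators form a *d-sequence* if $(I_{i-1}:u_i)\cap I=I_{i-1}$ for all $i$. We call $I$ *generically a complete intersection* if $I_{\mathfrak p}$ is a complete intersection for every prime $\mathfrak p\supseteq I$ of height $g$.

### Known results

The function $\operatorname{reg}I^t$ is linear for $t\gg0$ [CHT, Ko]. For d-sequences, the best general results I know are the following.

* For a d-sequence of forms of one degree, [CHT, Corollary 3.8] states that the function is linear from $t=n+1$ on. The constant is expressed through $\operatorname{reg}I^{n+1}$. We do not use this statement.

* Jayanthan, Kumar and Sarkar bound $\operatorname{reg}R/I^t$ from above in terms of the ideals $(I_{i-1}:u_i)+I$ [JKS, Theorem 2.8]. When $u_1,\dots,u_{n-1}$ is a regular sequence, their Corollary 2.11 gives
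$$\operatorname{reg}R/I^t\le (t-1)D+\max\{\operatorname{reg}R/I,\ \sigma_n-\deg u_n\}.$$

* Shen and Zhu [SZ, Corollary 3.8] obtain exact formulas under five hypotheses: $e=1$, $I$ is generically a complete intersection, $k$ is infinite, all generators have degree $D$, and $\operatorname{reg}R/I\ne(n-1)(D-1)$. Their Theorem 3.5 treats the excluded value only under an extra condition on $I_{n-1}:u_n$.

Later exact formulas concern particular families of graphs [AK1, AK2]. The recent papers [CD, AS] study the depth and associated primes of such powers.

### New results

**Theorem 1.** *Let $e=1$. Assume that $I$ is generically a complete intersection, or is generated by a d-sequence. Let $t\ge2$.*

*(a) We have*
$$\operatorname{reg}R/I^t=\max\Big\{\operatorname{reg}R/I+(t-1)D,\ \ \sum_{i=1}^n(d_i-1)+(t-2)D\Big\}.$$

*(b) Put $A=\operatorname{Tor}^R(R/I,k)$, $V=A_1$ and $S_m=\operatorname{Sym}^mV$. Let $L^j_m$ be the kernel of the Koszul map $\Lambda^jV\otimes S_m\to\Lambda^{j-1}V\otimes S_{m+1}$. Let $\mu_j:L^j_{t-1}\to A_j\otimes S_{t-1}$ be induced by the multiplication $\Lambda^jV\to A_j$. Then, as graded vector spaces,*
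$$\operatorname{Tor}^R_j(I^t,k)\cong\ker\mu_j\oplus\operatorname{coker}\mu_{j+1}.$$

*For an arbitrary ideal with $e=1$, the same formulas compute $\operatorname{reg}(\operatorname{Sym}^tI)-1$ and $\operatorname{Tor}^R_j(\operatorname{Sym}^tI,k)$.*

This removes the last three hypotheses of Shen and Zhu. The second cannot be dropped for ordinary powers: for $I=(x^4,x^2y^2,y^4)$ one has $\operatorname{reg}R/I^t=4t$, while the formula gives $4t+1$. The next two theorems address the first hypothesis.

**Theorem 2.** *Let $u_1,\dots,u_n$ be a d-sequence of any degrees and any deviation $e\ge1$. Put*
$$r_0=\sigma_n,\qquad r_s=\operatorname{reg}I^s+\sigma_{e+1-s}\quad(1\le s\le e).$$
*Let $r=\max_s r_s$, and let $s^*$ be the least index with $r_{s^*}=r$. Then*
$$\operatorname{reg}R/I^t\le r+(t-e-1)D\qquad\text{for all }t>e.$$
*Equality holds for all $t>e$ if $r_s\ne r-1$ for $0\le s<s^*$. If all generators have the same degree, it suffices that $r_s\ne r-1$ for $1\le s<s^*$.*

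In particular, equality always holds when $s^*=0$. In the equigenerated case it also always holds when $s^*=1$.

**Theorem 3.** *Let $u_1,\dots,u_n$ be a d-sequence of forms of degree $D$, with $e\ge1$. Let $\epsilon(t)=\operatorname{reg}I^t-tD$, with eventual value $\epsilon_\infty$. Put*
$$c=(g-1)D-n+1,\qquad \rho=\max\{c,\epsilon(1),\dots,\epsilon(e)\}.$$

*(a) We have $\epsilon(t)\le\rho$ for all $t\ge1$, and $\epsilon_\infty\ge\max\{c,\ \rho-e+1\}$.*

*(b) There are at most $e$ integers $t\ge1$ with $\epsilon(t)<\epsilon_\infty$.*

So the first $e$ powers always determine $\epsilon_\infty$ up to an error of at most $e-1$.

Section 5 gives d-sequences of length four and deviation two whose regularity functions become linear arbitrarily late. Thus equality in Theorem 2 can fail, and Theorem 3 needs equal degrees. I do not know whether equality in Theorem 2 can fail for equigenerated ideals.

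Our last result proves the formula suggested by computation in the closing remark of [SZ].

**Theorem 4.** *Let $\operatorname{char}k\ne2$. Let $G$ be a graph on $\nu$ vertices consisting of two disjoint odd cycles joined by an edge. Its parity binomial edge ideal $\mathcal I_G=(x_ix_j-y_iy_j:\{i,j\}\in E(G))$ satisfies*
$$\operatorname{reg}R/\mathcal I_G^t=2t+\nu-3\qquad\text{for all }t\ge1.$$

## 2. Preliminaries

We use the usual inequalities for regularity in short exact sequences. We also use the following consequence of local duality:
$$\operatorname{reg}M=\max\{a-i:\operatorname{Ext}^i_R(M,R)_{-a}\ne0\}.\tag{1}$$

For a d-sequence, $\operatorname{Sym}^tI=I^t$ for all $t$ [H1]. Moreover, by [H2, Theorem 2.1],
$$(I_{i-1}:u_i)\cap I^m=I_{i-1}I^{m-1}\qquad(m\ge1).\tag{2}$$

Unadorned tensor products are over $k$. Give $V=I/\mathfrak mI$ the basis $T_1,\dots,T_n$ corresponding to the $u_i$, so that $\deg T_i=\deg u_i$. Let $S=\bigoplus S_m=k[T_1,\dots,T_n]$ and $\mathfrak n=(T_1,\dots,T_n)$. We call the index $m$ the *order*, to distinguish it from the degree.

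Let $K=R\otimes\Lambda V$ be the Koszul complex of $u_1,\dots,u_n$, with differential $\partial$. By depth sensitivity, $H_j(K)=0$ for $j>e$.

Let $\kappa$ be the Koszul differential on $\Lambda V\otimes S$. For $j,m\ge0$ there are exact sequences
$$0\to L^j_m\to\Lambda^jV\otimes S_m\xrightarrow{\kappa}L^{j-1}_{m+1}\to0.\tag{3}$$
For $m\ge1$ we have $L^j_m=\kappa(\Lambda^{j+1}V\otimes S_{m-1})$, and $\kappa$ kills no monomial basis vector of this source. Hence $L^j_m=0$ for $j\ge n$, and
$$\text{the top degree of }L^j_m\text{ is }\ \sigma_{j+1}+j+1+(m-1)D\qquad(0\le j<n).\tag{4}$$

Since $\partial$ and $\kappa$ anticommute, $\mathbb L_m=R\otimes L^\bullet_m$ is a subcomplex of $K\otimes S_m$. Its differential has entries in $\mathfrak m$. These complexes are due to Buchsbaum and Eisenbud [BE]. The same construction over $S$, with $T_i$ in place of $u_i$, gives the minimal free resolution of $\mathfrak n^m$.

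## 3. Proof of Theorem 1

The first map in the next lemma is a version of the downgrading map of Herzog, Simis and Vasconcelos [HSV].

**Lemma 5.** *Let $e=1$ and $m\ge1$. Then $\mathbb L_m$ is a minimal free resolution of $N_m:=H_0(\mathbb L_m)$. There is an exact sequence of graded modules*
$$0\to\operatorname{Sym}^{m+1}I\to N_m\to R/I\otimes S_m\to0,\tag{5}$$
*whose last map is induced by the inclusion $\mathbb L_m\subseteq K\otimes S_m$.*

*Proof.* For every $m\ge0$, (3) gives a short exact sequence of complexes. Its homology sequence reads
$$H_{j+1}(K)\otimes S_m\xrightarrow{\kappa}H_j(\mathbb L_{m+1})\to H_j(\mathbb L_m)\to H_j(K)\otimes S_m.$$
We have $\mathbb L_0=R$, and $H_{j+1}(K)=0$ for $j\ge1$. By induction on $m$, every $\mathbb L_m$ is acyclic.

Now take $j=0$. The last map is onto because $L^0_m=S_m$. Let $B_1\subseteq Z_1\subseteq K_1$ be the boundaries and cycles. The boundaries in homological degree $0$ of $\mathbb L_{m+1}$ are
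$$\partial\kappa(K_2\otimes S_m)=\kappa(B_1\otimes S_m).$$
So the cokernel of the first map is $(R\otimes S_{m+1})/\kappa(Z_1\otimes S_m)$. This is the standard presentation of $\operatorname{Sym}^{m+1}I$. ∎

Put $m=t-1$, and write (5) as $0\to M\to N\to P\to0$. Note that $\operatorname{pd}N=n-1=g$.

**Symmetric and ordinary powers.** For a d-sequence, $M=I^t$ by [H1]. Suppose instead that $I$ is generically a complete intersection. The kernel of $M\to I^t$ embeds in $N$, so its associated primes have height at most $g$. At such a prime, $I$ is the unit ideal or a complete intersection, and the kernel vanishes. This recovers the known fact that $M=I^t$.

It remains to prove the formulas for $M$, assuming only $e=1$.

**Betti numbers.** Let $\mathbb G$ be the minimal free resolution of $R/I$, and let $\phi:K\to\mathbb G$ be a graded comparison map. Then $\phi\otimes_Rk$ is the multiplication $\Lambda V\to A$. The composite
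$$\mathbb L_m\subseteq K\otimes S_m\xrightarrow{\phi\otimes1}\mathbb G\otimes S_m$$
is a map of minimal resolutions lifting $N\to P$. It therefore induces $\mu_j$ on $\operatorname{Tor}_j(-,k)$. The long exact sequence of Tor gives (b).

**Regularity.** By (4),
$$\operatorname{reg}N=\sigma_n+1+(t-2)D,\qquad \operatorname{reg}P=\operatorname{reg}R/I+(t-1)D.$$
We must show that $\operatorname{reg}M=\max\{\operatorname{reg}N,\operatorname{reg}P+1\}$. The inequality $\le$ always holds. If $\operatorname{reg}N\ne\operatorname{reg}P$, equality follows from
$$\operatorname{reg}N\le\max\{\operatorname{reg}M,\operatorname{reg}P\},\qquad \operatorname{reg}P\le\max\{\operatorname{reg}M-1,\operatorname{reg}N\}.$$

Suppose that $\operatorname{reg}N=\operatorname{reg}P=b$. By (1), there is a nonzero class $\xi\in\operatorname{Ext}^i(P,R)_{-b-i}$ for some $i$. Here $i\ge g$, since $P$ has grade $g$. We claim that $\xi$ maps to zero in $\operatorname{Ext}^i(N,R)$.

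If $i>g$, this holds because $\operatorname{pd}N=g$. If $i=g$, represent $\xi$ by a cocycle on $\mathbb G_g\otimes S_m$. Pull it back to a cocycle $\psi:K_g\otimes S_m\to R$ of degree $-b-g$. Since $n=g+1$, the cocycle condition says that, for every monomial $h\in S_m$,
$$\sum_{l=1}^n(-1)^l\,u_l\,\psi(T_1\wedge\dots\wedge\widehat{T_l}\wedge\dots\wedge T_n\otimes h)=0.$$
The $u_l$ are minimal generators, so all the coefficients lie in $\mathfrak m$. Thus $\psi$ takes values in $\mathfrak m$. But $L^g_m$ lives in degrees at most $b+g$, so $\psi(L^g_m)$ lives in degrees at most $0$. Hence $\psi(L^g_m)=0$, which proves the claim.

Therefore $\xi$ comes from a nonzero element of $\operatorname{Ext}^{i-1}(M,R)_{-b-i}$. By (1), $\operatorname{reg}M\ge b+1$. This completes the proof of Theorem 1. ∎

**Remark.** If $A_1^2=0$, then $\mu_1$ is injective and $\mu_j=0$ for $j\ge2$. So for $j\ge1$,
$$\operatorname{Tor}_j(I^t,k)\cong\big(\operatorname{Tor}_j(I,k)\otimes S_{t-1}\big)\oplus L^j_{t-1},$$
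with the last summand omitted when $j=1$.

## 4. Proofs of Theorems 2 and 3

In this section $u_1,\dots,u_n$ is a d-sequence with $e\ge1$. In particular $D\ge2$. We construct exact complexes whose terms involve only $e+1$ powers of $I$ and free modules.

Put $I^m=R$ for $m\le0$. Let $\mathcal E=\bigoplus_{m\in\mathbb Z}I^m$ be the extended Rees algebra. It is an $S$-module on which $T_i$ acts by $u_i:I^m\to I^{m+1}$.

**Lemma 6.** *Let $W$ be a finite length $S$-module, graded by order and concentrated in orders less than $t-e$. Let $\mathbb F$ be its minimal free resolution. Then the part of $\mathbb F\otimes_S\mathcal E$ of order $t$ is exact.*

*Proof.* Filter $W$ by shifted copies of $k$. It then suffices to show that the Koszul homology $H_j(T_1,\dots,T_n;\mathcal E)_m$ vanishes for all $j$ and all $m>e$. The complex in question is the subcomplex of $K$ with terms $I^{m-j}\otimes\Lambda^jV$.

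If $j\ge m$, its homology is $H_j(K)$, which vanishes because $j>e$. If $j=0$, its homology is $I^m/I\cdot I^{m-1}=0$.

The remaining range is a standard property of d-sequences [HSV], and we include the argument. We show by induction on $i$ that $H_j(T_{\le i};\mathcal E)_m=0$ whenever $m>j\ge1$. The case $i=0$ is trivial. For the inductive step, use the exact sequence
$$H_j(T_{<i};\mathcal E)_m\to H_j(T_{\le i};\mathcal E)_m\to H_{j-1}(T_{<i};\mathcal E)_{m-1}\xrightarrow{\pm T_i}H_{j-1}(T_{<i};\mathcal E)_m.$$
The first term vanishes by induction, and so does the third when $j\ge2$. When $j=1$, the last map is, up to sign,
$$u_i:\ I^{m-1}/I_{i-1}I^{m-2}\to I^m/I_{i-1}I^{m-1},$$
which is injective by (2). ∎

**Lemma 7.** *Let $0\to M_n\to\dots\to M_0\to0$ be an exact sequence of nonzero finitely generated graded $R$-modules. Put $\eta_j=\operatorname{reg}M_j-j$. For each $i$, at least one of the following holds:*

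*(α) $\eta_j\ge\eta_i+1$ for some $j<i$;*

*(β) $\eta_j\ge\eta_i-1$ for some $j>i$.*

*If $M_n$ is free and $M_i$ is a direct sum of more than $\operatorname{rank}M_n$ copies of one graded module, then one may require $j<n$ in (β).*

*Proof.* Split the sequence into short exact sequences $0\to C_{j+1}\to M_j\to C_j\to0$, with $C_0=C_{n+1}=0$. Fix a degree $a$, and write $\beta_p(-)=\dim_k\operatorname{Tor}_p(-,k)_a$. The long exact sequences of Tor give
$$\beta_p(M_i)\le\beta_p(C_i)+\beta_p(C_{i+1}),$$
$$\beta_p(C_j)\le\beta_p(M_{j-1})+\beta_{p+1}(C_{j-1}),\qquad \beta_p(C_j)\le\beta_p(M_j)+\beta_{p-1}(C_{j+1}).$$
Iterating, we obtain
$$\beta_p(M_i)\le\sum_{j<i}\beta_{p+i-j-1}(M_j)+\sum_{j>i}\beta_{p+i-j+1}(M_j).$$

Choose $a$ and $p$ with $\beta_p(M_i)\ne0$ and $a-p=\operatorname{reg}M_i$. A nonzero term in the first sum gives (α), and a nonzero term in the second gives (β). Under the extra hypothesis the left side exceeds the term with $j=n$, so some other term is nonzero. ∎

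We also need two facts about pure resolutions. Let $t_0>\dots>t_n$ be integers.

* Over any field, there is a nonzero finite length $S$-module $W$ with minimal free resolution $F_j=S(-(t_0-t_j))^{b_j}$, where the shifts refer to order [ES]. Its top order is $t_0-t_n-n$.
* For any such module, $b_j$ is proportional to $\prod_{l\ne j}|t_j-t_l|^{-1}$ [HK].

In particular, if $1\le i<n$ and $t_i,\dots,t_n$ are consecutive integers, then
$$\frac{b_i}{b_n}=\prod_{l<i}\frac{t_l-t_n}{t_l-t_i}>1.\tag{6}$$

### Proof of Theorem 2

Let $m=t-e\ge1$, and apply Lemma 6 to $W=S/\mathfrak n^m$. Its resolution is homogeneous for both order and degree. For $j\ge1$, its $j$-th term is $S\otimes L^{j-1}_m$, generated in order $m+j-1$. We obtain an exact sequence as in Lemma 7, with
$$M_0=I^t,\qquad M_j=I^{e+1-j}\otimes L^{j-1}_m\quad(1\le j\le n).$$

Put $w=(t-e-1)D$. By (4),
$$\eta_0=\operatorname{reg}I^t,\qquad \eta_j=r_{e+1-j}+w\quad(1\le j\le e),\qquad \eta_j=\sigma_j+w\quad(e<j\le n).$$
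In the last range, $\eta_j\le\eta_n=r_0+w$. Hence $\max_{j\ge1}\eta_j=r+w$. Lemma 7 with $i=0$ gives $\operatorname{reg}I^t\le r+w+1$, which is the upper bound.

For equality, take $i=n$ if $s^*=0$, and $i=e+1-s^*$ otherwise. Then $\eta_i=r+w$. The hypothesis gives $\eta_j\le\eta_i-2$ for all $j>i$, so (α) holds. Only $j=0$ can satisfy (α). Thus $\operatorname{reg}I^t\ge r+w+1$.

Finally, suppose that all degrees equal $D$ and that $s^*\ge1$, and assume only the weaker hypothesis. It gives $\eta_j\le\eta_i-2$ for $i<j\le e$. For $e<j<n$ we have $\eta_j<\eta_n<\eta_i$, so the same inequality holds there.

The resolution of $W$ is pure, with $t_0=t$ and $t_j=e+1-j$ for $j\ge1$. By (6), the last assertion of Lemma 7 applies. So (α) holds again, and equality follows. ∎

### Proof of Theorem 3

For $t>e$, the bound of Theorem 2 reads
$$\epsilon(t)\le\max\Big\{c,\ \max_{1\le s\le e}\big(\epsilon(s)-e+s\big)\Big\}.$$
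Hence $\epsilon(t)\le\rho$ for all $t\ge1$.

Now choose any integers $t_0>\dots>t_e\ge1$, and put $t_j=e+1-j$ for $e<j\le n$. The corresponding pure module has top order $t_0-e-1$, so Lemma 6 applies with $t=t_0$. After a twist, we obtain an exact sequence with terms $M_j=I^{t_j}(t_jD)^{b_j}$.

For $j>e$ we have $\eta_j=(j-e-1)D-j$, which is strictly increasing in $j$. Thus
$$\eta_j=\epsilon(t_j)-j\quad(j\le e),\qquad \eta_j\le c-2\quad(e<j<n),\qquad \eta_n=c-1.$$

**Step 1: $\epsilon_\infty\ge c$.** Lemma 7 with $i=n$ gives some $j\le e$ with $\epsilon(t_j)\ge c+j$. The $e+1$ integers $t_0,\dots,t_e$ were arbitrary. So $\epsilon(t)<c$ for at most $e$ values of $t\ge1$. This proves $\epsilon_\infty\ge c$, and it proves (b) when $\epsilon_\infty=c$.

**Step 2: part (b) when $\epsilon_\infty>c$.** Take $t_1,\dots,t_e$ arbitrary and $t_0\gg0$. Lemma 7 with $i=0$ gives some $j\ge1$ with $\eta_j\ge\epsilon_\infty-1\ge c$. Then $j\le e$ and $\epsilon(t_j)\ge\epsilon_\infty$. So in this case there are at most $e-1$ exceptional values of $t$.

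**Step 3: $\epsilon_\infty\ge\rho-e+1$.** By Step 1 we may assume $\rho\ge c+e$. Let $s\in\{1,\dots,e\}$ be least with $\epsilon(s)=\rho$, and put $i=e+1-s$. Choose $t_j=e+1-j$ for $j\ge i$, and $t_j\gg0$ for $j<i$. Then $\eta_i=\rho-i\ge c$.

For $i<j\le e$, the minimality of $s$ gives $\eta_j\le\rho-1-j\le\eta_i-2$. For $e<j<n$ we have $\eta_j\le c-2\le\eta_i-2$. By (6) and Lemma 7, (α) holds. That is, $\epsilon_\infty-j\ge\rho-i+1$ for some $j\ge0$. Since $i\le e$, the claim follows. ∎

**Sharpness.** Let $n\ge3$, and let $I$ be generated by the maximal minors of the $n\times(n-1)$ matrix $(x_{ij}^2)$. Here $e=n-2$. The generic minors form a d-sequence [H2], and the $t$-th power of their ideal has a linear resolution of length $\min\{t,n-1\}$ [ABW]. By flat base change, $I$ is generated by a d-sequence and $\epsilon(t)=\min\{t,e+1\}$. So the range $t>e$ for equality in Theorem 2 and the number $e$ in Theorem 3(b) are optimal.

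## 5. Late stabilization in deviation two

The following construction starts from Caviglia's ideal $(x^d,y^d,xz^{d-1}-yw^{d-1})$ of large regularity [Ca].

**Proposition 8.** *Let $d\ge6$, $R=k[x,y,z,w,a_1,a_2,a_3]$ and $f=xz^{d-1}-yw^{d-1}$. Then*
$$u_1=a_1f,\qquad u_2=a_2x^d,\qquad u_3=a_3y^d,\qquad u_4=fx^dy^d$$
*is a d-sequence with $e=2$ and $D=3d$. The ideal $I$ that it generates satisfies $\operatorname{reg}I^t=3dt$ for $t\gg0$, whereas*
$$\operatorname{reg}I^t\ge d^2+(t-1)(d+1)>3dt+1\qquad\text{for }1\le t\le d/2-1.$$

*Proof.* **The d-sequence property.** Let $\mathfrak p=(a_1,a_2,a_3)$. We have $\mathfrak pu_4\subseteq I_3\subseteq\mathfrak p$ and $u_4\notin\mathfrak p$. So $I_3:u_4=\mathfrak p$ and $\mathfrak p\cap I=I_3$.

The ideal $I_2$ is a complete intersection with associated primes
$$(a_1,a_2),\quad(a_1,x),\quad(f,a_2),\quad(x,w),\quad(x,y).$$
Only the last contains $u_3$, and $u_3\in I_2R_{(x,y)}$. Hence $I_2:u_3^2=I_2:u_3\subseteq\mathfrak p$, and so
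$$(I_2:u_3)\cap I=(I_2:u_3)\cap I_3=I_2.$$
Thus the given generators of $I_3$ and of $I$ are d-sequences. Both ideals have height two, since they lie between $I_2$ and $(x,y)$.

**The inequality $\operatorname{reg}I_3\ge d^2$.** Use the second grading given by degree in $x,y$. There is no nonzero relation $\alpha u_1+\beta u_2+\gamma u_3=0$ of $(x,y)$-degree less than $d$. There is one of $(x,y)$-degree $d$, because $f$ divides $(xz^{d-1})^d-(yw^{d-1})^d$. So some minimal bihomogeneous relation has $(x,y)$-degree $d$.

In this relation, $\beta$ and $\gamma$ do not involve $x,y$ and are not both zero. Substituting $x=w^{d-1}$ and $y=z^{d-1}$ gives
$$\beta a_2w^{d(d-1)}+\gamma a_3z^{d(d-1)}=0.$$
So $\beta$ is a nonzero multiple of $z^{d(d-1)}$. The relation therefore has total degree at least $d^2+1$, and $\operatorname{reg}I_3\ge d^2$.

Theorem 1 now gives $\operatorname{reg}I_3^t=\lambda(t)$ for all $t\ge1$, where
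$$\lambda(t)=\operatorname{reg}I_3+(t-1)(d+1).$$

**Comparison of $I^t$ with $I_3^t$.** Put $E_j=I_3^{t-j}I^j$ for $0\le j\le t$. For $j\ge1$ we have $\mathfrak pE_j\subseteq E_{j-1}\subseteq\mathfrak p^{t-j+1}$. The quotient $E_j/E_{j-1}$ is generated by the products $u_4^ju_1^{i_1}u_2^{i_2}u_3^{i_3}$ with $i_1+i_2+i_3=t-j$.

These products are linearly independent over $R/\mathfrak p$ in $\mathfrak p^{t-j}/\mathfrak p^{t-j+1}$. So $E_j/E_{j-1}$ is a free $R/\mathfrak p$-module generated in degrees at most $3dt$. It follows that $\operatorname{reg}(I^t/I_3^t)\le3dt$.

Also $\operatorname{reg}I^t\ge3dt$, since $u_4^t$ is a minimal generator of $I^t$. Hence $\operatorname{reg}I^t=3dt$ whenever $\lambda(t)\le3dt$, which holds for $t\gg0$. Likewise, $\operatorname{reg}I^t=\lambda(t)$ whenever $\lambda(t)>3dt+1$. This holds for $t\le d/2-1$, because then
$$d^2+(t-1)(d+1)-(3dt+1)\ge\tfrac32d-3>0.\qquad∎$$

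In this example $r\ge r_2>3D$, so the bound of Theorem 2 is strict for large $t$. The values $r_1$ and $r_2$ differ by exactly one, which is the coincidence that theorem excludes.

## 6. Proof of Theorem 4

We may assume that $k$ is algebraically closed. The substitution $(x_i,y_i)\mapsto(x_i+y_i,x_i-y_i)$ turns the generators into scalar multiples of $x_iy_j+x_jy_i$. Call the resulting ideal $I$.

Let the cycles be $C_1$ and $C_2$, and let the joining edge be $\{p,q\}$ with $p\in C_1$ and $q\in C_2$. Let $J$ be the ideal of $C_1\sqcup C_2$. Then $I=J+(u)$, where $u=x_py_q+x_qy_p$.

The ideal $J$ is a complete intersection of $\nu$ quadrics [Ku, Corollary 3.6], and it is radical [KSW, Theorem 5.5]. Write $Q=R/J=Q_1\otimes Q_2$, with one factor for each cycle. In $Q$, put
$$\mathfrak b=(x_p,y_p)(x_q,y_q),\qquad \mathfrak l=0:u,\qquad \mathfrak l'=0:\mathfrak b,$$
$$X=(x_1,\dots,x_\nu),\qquad Y=(y_1,\dots,y_\nu).$$
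Both $X$ and $Y$ are minimal primes of $Q$, since $\dim Q=\nu$.

**Step 1: $\operatorname{reg}Q/\mathfrak l'=\nu-2$.** Let $\mathfrak b_1=(x_p,y_p)Q_1$. The ring $Q_1/\mathfrak b_1$ is defined by $x_p,y_p$ and the $|C_1|-2$ quadrics of the path $C_1-p$. It is therefore a complete intersection of the same dimension as $Q_1$.

By linkage [PS], $Q_1/(0:\mathfrak b_1)$ is Cohen–Macaulay with canonical module $\mathfrak b_1\omega_{Q_1}$. Since $\mathfrak b_1$ starts in degree one, this ring has regularity $\operatorname{reg}Q_1-1=|C_1|-1$. The same holds for $C_2$. The ring $Q/\mathfrak l'$ is the tensor product of these two rings, so it has regularity $\nu-2$.

**Step 2: the minimal primes of $Q$ containing $u$ but not $\mathfrak b$ are $X$ and $Y$.** A point of $V(J)$ is a family of vectors $v_i=(x_i,y_i)$, with neighbours on each cycle orthogonal. The bilinear form is nondegenerate, and its isotropic lines are the coordinate axes. Going around an odd cycle gives:

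(†) If all vectors on one cycle are nonzero, then they lie on the same coordinate axis.

So an irreducible component $Z_1$ of $\operatorname{Spec}Q_1$ is one of the linear spaces $\{x_i=0:i\in C_1\}$ and $\{y_i=0:i\in C_1\}$, or it lies in $\{v_l=0\}$ for some $l\in C_1$.

In the last case, let $h\in GL_2$ act by $h$ and by its inverse adjoint on alternate vertices of the path $C_1-l$. This action preserves $\operatorname{Spec}Q_1\cap\{v_l=0\}$. Since $GL_2$ is connected, it preserves $Z_1$. Hence on $Z_1$ the vector $v_p$ is identically zero or takes every nonzero value. The same analysis applies to $C_2$.

Suppose that $u$ vanishes on a component $Z_1\times Z_2$ and $\mathfrak b$ does not. Then neither $v_p$ nor $v_q$ is identically zero. By nondegeneracy, neither takes every nonzero value. So both factors are among the linear spaces above, and $u=0$ forces them to be of the same type. This proves Step 2.

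**Step 3: $\operatorname{reg}(uQ)\le\nu$.** Since $Q$ is reduced, Step 2 gives $\mathfrak l'=\mathfrak l\cap X\cap Y$. So $\mathfrak l/\mathfrak l'$ embeds in $Q/X\oplus Q/Y=k[y]\oplus k[x]$. Put
$$m_y=\prod_{i\ne p,q}y_i,\qquad m_x=\prod_{i\ne p,q}x_i.$$
We claim that the image is $m_yk[y]\oplus m_xk[x]$.

By (†), $x_pm_y=x_qm_y=0$ in $Q$. So $m_y\in\mathfrak l$, and it maps to $(m_y,0)$.

Conversely, let $h\in\mathfrak l$. By Step 2, $hy_py_q$ lies in every minimal prime other than $X$, hence in $0:X$. By the standard colon formula for nested complete intersections of the same height, $0:X$ is generated by the determinant of the matrix expressing the generators of $J$ in terms of the $x_i$. Since both cycles are odd, this determinant is $\pm4y_1\cdots y_\nu$. So the image of $h$ in $k[y]$ is divisible by $m_y$. The claim follows by symmetry.

Thus $\operatorname{reg}(\mathfrak l/\mathfrak l')=\nu-2$. Together with Step 1, this gives $\operatorname{reg}Q/\mathfrak l\le\nu-2$. Step 3 follows because $uQ\cong(Q/\mathfrak l)(-2)$.

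**Step 4: $\operatorname{reg}R/I=\nu-1$.** For a finitely generated graded $Q$-module $M$, we have $\operatorname{Ext}^\nu_R(M,R)=\operatorname{Hom}_Q(M,Q)(2\nu)$. In particular $\operatorname{Ext}^\nu(R/I,R)=\mathfrak l(2\nu)$. Since $\mathfrak l$ is a proper ideal, this module contributes at most $\nu-1$ to (1).

Now dualize $0\to uQ\to Q\to R/I\to0$. For $i>\nu$, the module $\operatorname{Ext}^i(R/I,R)$ is a quotient of $\operatorname{Ext}^{i-1}(uQ,R)$. By Step 3, it also contributes at most $\nu-1$. So $\operatorname{reg}R/I\le\nu-1$.

The same sequence gives
$$\operatorname{Ext}^{\nu+1}(R/I,R)\cong\big((0:\mathfrak l)/uQ\big)(2\nu+2).$$
By Step 2, $x_py_q$ lies in every minimal prime containing $u$, so it lies in $0:\mathfrak l$. It does not lie in $uQ$, because the generators of $I$ are quadratic binomials with disjoint sets of monomials. It therefore gives a nonzero class of degree $-2\nu$. By (1), $\operatorname{reg}R/I\ge\nu-1$.

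**Step 5: the powers.** The ideal $I$ has height $\nu$ and $\nu+1$ minimal generators, all quadrics. It is generically a complete intersection because $J$ is radical. For $t\ge2$, Theorem 1 gives
$$\operatorname{reg}R/I^t=\max\{\nu-1+2(t-1),\ \nu+1+2(t-2)\}=2t+\nu-3.\qquad∎$$
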